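# A short proof that dynamic first-fit packing is asymptotically optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Items of random sizes arrive at rate $r$, are placed on the half-line by first-fit, and leave after exponential times. Ernst, Stolyar and Wang proved that, as $r\to\infty$, the stationary packing is sorted by size and has no gaps, up to an error $o(r)$. We give a short, self-contained proof of their theorem in its full generality. It consists of one drift computation, one induction and a count.

## 1. Introduction

Let $0<\alpha_1<\alpha_2<\cdots$ be a finite or infinite sequence of real sizes. Let $p_j>0$ satisfy $\sum_j p_j=1$ and $M:=\sum_j\alpha_jp_j<\infty$. Items of type $j$ arrive in independent Poisson streams of rate $p_jr$. An arriving item of type $j$ occupies $[x,x+\alpha_j)$, where $x\ge0$ is the least point for which this interval is vacant. Each item leaves after an independent exponential time of mean 1.

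The state is the finite set of intervals occupied by items. The states reachable from the empty state form a countable set. The total number of items is an $M/M/\infty$ queue, so the chain is irreducible and positive recurrent. Throughout, $\mathbb P$ and $\mathbb E$ refer to its stationary law. The number $Z_j$ of type-$j$ items is Poisson with mean $p_jr$.

Let $F_j(x)$ be the number of type-$j$ items contained in $[0,x)$. Put $\beta_i=\sum_{j\le i}\alpha_jp_j$, with $\beta_0=0$.

**Theorem.** *For every type $i$, as $r\to\infty$,*
$$F_i(r\beta_i)/r\longrightarrow p_i$$
*in $L^1$, and hence in probability. More generally, for every $x\ge 0$,*
$$F_i(rx)/r\longrightarrow \min\{p_i,\ (x-\beta_{i-1})^+/\alpha_i\}\quad\text{in }L^1,$$
*and the expected vacant length in $[0,rM)$ is $o(r)$.*

### Previous results

Coffman, Kadota and Shepp proved asymptotic optimality for a single item size [2], and conjectured it for non-degenerate size distributions [3]. Aldous [1] obtained finer asymptotics for a single size. Coffman and Leighton [4] proved lower bounds on the wasted space of any online rule.

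The theorem is due to Ernst, Stolyar and Wang [5, Theorem 4.1], for size sequences that are finite or tend to infinity. It contains their Theorem 2.1 (sizes 1 and 2) and their Theorem 4.3 (the induction step). To my knowledge, theirs is the only earlier proof.

That proof takes eleven propositions and four corollaries. Inside an induction on the type, it runs a continuous induction on the position. It builds a Lyapunov functional from a recursively defined worst-case fragmentation function. It then eliminates three arithmetic classes of larger sizes by separate arguments.

### What is new

The contribution is the proof, which rests on two simplifications.

1. **Count items and usable gaps.** Let $N$ be the number of items in a window, and $B$ the number of gaps there that can hold an item of the current type. One drift computation for $N+\min(B,K)$ shows both that $B$ is tight and that the first usable gap rarely has room for two items. This replaces the fragmentation functionals, the separate tightness estimate and the induction on the position.

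2. **Measure a run of items only by the length it spans.** It does not matter whether spare length lies in gaps or inside oversized items. One argument therefore removes both, with no case distinction on the sizes.

The proof also covers bounded infinite size sequences, which [5] excludes. Like [5], it does not address continuous size distributions or the position of the rightmost item.

Several ideas are retained from [5]: stationary balance, induction on the type, merging gaps by alternating departures and arrivals, and using tightness to pass from the first usable gap to later ones (see their Lemma 3.6 and Proposition 5.3). No result of [5] is used.

### The idea

Consider a region where the smallest size present is $a$. A departure normally exchanges an item for a usable gap, and an arrival removes at most one usable gap. So $N+B$ essentially never decreases, and by stationarity it essentially never increases. Hence gaps of length at least $2a$ are rare.

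Now suppose that $m$ consecutive items and their surrounding gaps span length at least $(m+1)a$. Replacing the items from left to right by items of size $a$ pushes the spare length to the right, until a gap of length at least $2a$ appears. So such runs are rare too. There is then one item per length $a$, which forces almost all items to have size $a$.

## 2. Set-up

All asymptotics are as $r\to\infty$ with the other parameters fixed, and we take $r\geq1$.

### Balance

Let $\pi$ be the stationary law and $q$ the transition rates. A *mean rate* is a rate averaged over $\pi$. The mean rate of all jumps is $2r<\infty$, so every bounded function $f$ of the state satisfies
$$\sum_{s\ne s'}\pi(s)\,q(s,s')\,\bigl(f(s')-f(s)\bigr)=0. \tag{1}$$
Fix a class of intervals that all meet some bounded set, and let $f$ count the items in that class. Then (1) is *Little's law*: the mean arrival rate of such items equals their mean number.

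### The induction

We prove by induction on $i$ that
$$\mathbb E\,[Z_i-F_i(r\beta_i)]=o(r). \tag{2}$$
Fix $i$ and assume (2) for all smaller types; for $i=1$ nothing is assumed. Write $a=\alpha_i$, $p=p_i$ and $L=r\beta_{i-1}$. Fix $\rho\in(0,1)$ and define the *window*
$$W=[L,\ L+\rho apr)\subset[0,r\beta_i).$$
We will show that type-$i$ items fill $W$ up to $o(r)$.

The induction hypothesis is used in two ways. First, let $N$ be the number of items meeting $W$. Call such an item *stray* if it is shorter than $a$ or is not contained in $W$, and let $S$ be the number of stray items. Then $S\le 2+\sum_{j<i}(Z_j-F_j(r\beta_j))$, and each non-stray item takes up at least $a$ of the window. Hence
$$\mathbb ES=o(r),\qquad N\le \rho pr+S. \tag{3}$$

Second, the number of type-$i$ items that start to the left of $L$ is at most
$$1+\frac1a\Bigl(L-\sum_{j<i}\alpha_jF_j(r\beta_j)\Bigr),\quad\text{which has mean }o(r). \tag{4}$$
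Let $\mathcal L$ be the set of states in which an arriving type-$i$ item would start to the left of $L$. Little's law and (4) give $pr\,\mathbb P(\mathcal L)=o(r)$, so $\mathbb P(\mathcal L)\to0$.

### Gaps and moves

The $N$ items meeting $W$ cut the vacant part of $W$ into $N+1$ *gaps*, ordered from left to right. We include the gaps of length zero, between touching items or at an occupied end of $W$. A gap is *big* if its length is at least $a$. Let $B$ be the number of big gaps, so that $B\le\rho pr\le r$.

A *move* is an arrival or departure of an item meeting $W$. We use three facts about moves.

- **(D)** A departure merges the item's part of $W$ and its two adjacent gaps into one gap. This gap is big if the item was not stray, or if either old gap was big.
- **(A)** An arrival covers an initial segment of one gap, because it is placed as far left as possible. If that gap was not big, the new item is stray.
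- **(F)** In a state outside $\mathcal L$ with $B>0$, a type-$i$ arrival is placed at the left end of the first big gap.

Moves occur at total rate at most $r+N$. Since $N\le |W|/\alpha_1+2$, this rate is at most $Cr$ for a constant $C$. Let $\mathcal E$ be an event determined by the items meeting $W$. By (1) with $f=\mathbf 1_{\mathcal E}$, the moves ending in $\mathcal E$ have the same mean rate as the moves starting in $\mathcal E$. Thus
$$\text{the mean rate of moves ending in }\mathcal E\text{ is at most }Cr\,\mathbb P(\mathcal E). \tag{5}$$

## 3. There are few big gaps

Let $\mathcal T$ be the event that $B>0$ and the first big gap has length at least $2a$.

**Lemma 1.** *For every integer $K\ge0$, $\limsup_r\mathbb P(B\ge K)\le\rho^K$. Moreover, $\mathbb P(\mathcal T)\to0$ and $\mathbb EB=o(r)$.*

*Proof.* We apply (1) to
$$f=N+\min(B,K).$$

*Arrivals.* By (A), an arrival meeting $W$ raises $N$ by 1 and lowers $B$ by 0 or 1. So it never lowers $f$. It raises $f$ by 1 if $B>K$, or if it leaves $B$ unchanged. By (F), a type-$i$ arrival therefore raises $f$ by 1 in every state of $(\{B>K\}\cup\mathcal T)\setminus\mathcal L$.

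*Departures.* By (D), a departure from $W$ lowers $N$ by 1 and changes $B$ by at most 1. If $B>K$, it lowers $f$ by exactly 1.

Suppose instead that $B\le K$. At most $S+2K$ items are stray or adjacent to a big gap, and the departure of such an item lowers $f$ by at most 2. Any other departure raises $B$ by 1. It thus lowers $f$ by 1 if $B=K$, and leaves $f$ unchanged if $B<K$.

In every state, then, departures lower $f$ at rate at most $N\mathbf 1_{\{B\ge K\}}+2S+4K$. By (1) and (3),
$$pr\,\bigl[\mathbb P(\{B>K\}\cup\mathcal T)-\mathbb P(\mathcal L)\bigr]\le \rho pr\,\mathbb P(B\ge K)+3\,\mathbb ES+4K .$$
Dividing by $pr$ gives
$$\mathbb P(\{B\ge K+1\}\cup\mathcal T)\le\rho\,\mathbb P(B\ge K)+o(1).$$
The first claim follows by induction on $K$. The same inequality gives $\limsup_r\mathbb P(\mathcal T)\le\rho^{K+1}$. Also $\mathbb EB\le K+r\,\mathbb P(B\ge K)$, so $\limsup_r\mathbb EB/r\le\rho^K$. Let $K\to\infty$. ∎

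Call a state *normal* if it lies outside $\mathcal L\cup\mathcal T$. The state is normal with probability tending to 1. In a normal state with $B>0$, a type-$i$ arrival goes to the left end of the first big gap, and what remains of that gap is not big.

## 4. Few runs of items have room to spare

For $m\ge0$, an *$m$-block* is the subinterval of $W$ formed by $m+1$ consecutive gaps and the $m$ items between them, clipped to $W$. Call an $m$-block

- *loose* if its length is at least $(m+1)a$ and none of its gaps is big;
- *ripe* if its length is at least $(m+2)a$ and its first gap, but no other, is big.

Let $X_m$ be the number of loose $m$-blocks, and let $\mathcal R_m$ be the event that some $m$-block is ripe. A $0$-block is a single gap. So $X_0=0$, and $\mathcal R_0$ is the event that some gap has length at least $2a$.

**Lemma 2.** *For every $m\ge0$, $\mathbb EX_m=o(r)$ and $\mathbb P(\mathcal R_m)\to0$.*

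*Proof.* Since $X_0=0$, it suffices to assume $\mathbb EX_m=o(r)$ and deduce that $\mathbb P(\mathcal R_m)\to0$ and $\mathbb EX_{m+1}=o(r)$. For $k\ge1$, let $\mathcal R_{m,k}$ be the event that the $k$-th big gap exists and begins a ripe $m$-block.

*Step 1: $\mathbb P(\mathcal R_{m,1})\to0$.* By (1) with $f=X_m$, loose $m$-blocks are created and destroyed at the same mean rate. A loose block can be destroyed in only two ways:

- one of its $m$ items, or one of the at most two items bordering it, departs;
- an item arrives in one of its gaps.

In the second case the new item is stray, by (A). Stray items arrive at mean rate $\mathbb ES$ by Little's law, and each gap belongs to at most $m+1$ of the $m$-blocks. The mean destruction rate is therefore at most
$$(m+2)\,\mathbb EX_m+(m+1)\,\mathbb ES=o(r).$$

In a normal state of $\mathcal R_{m,1}$, a type-$i$ arrival covers the first $a$ units of the ripe block that begins at the first big gap. What remains is a new $m$-block of length at least $(m+1)a$ with no big gap. So a loose $m$-block is created. (For $m=0$ there is no such state, since $\mathcal R_{0,1}=\mathcal T$.) Hence $pr\,\mathbb P(\mathcal R_{m,1},\text{ normal})=o(r)$, and so $\mathbb P(\mathcal R_{m,1})\to0$.

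*Step 2: $\mathbb P(\mathcal R_m)\to0$.* In a normal state of $\mathcal R_{m,k+1}$, a type-$i$ arrival removes the first big gap and changes nothing to the right of that gap. This move ends in $\mathcal R_{m,k}$, so (5) gives
$$pr\,\mathbb P(\mathcal R_{m,k+1},\text{ normal})\le Cr\,\mathbb P(\mathcal R_{m,k}).$$
By Step 1 and induction, $\mathbb P(\mathcal R_{m,k})\to0$ for each $k$. Since
$$\mathcal R_m\subset\{B\ge K\}\cup\bigcup_{k<K}\mathcal R_{m,k},$$
Lemma 1 gives $\limsup_r\mathbb P(\mathcal R_m)\le\rho^K$. Let $K\to\infty$.

*Step 3: $\mathbb EX_{m+1}=o(r)$.* Distinct loose $(m+1)$-blocks have distinct first items, and at least $X_{m+1}-S$ of these items are not stray. When such an item departs, its block becomes a ripe $m$-block, by (D). Each item departs at rate 1, so (5) gives
$$\mathbb EX_{m+1}\le \mathbb ES+Cr\,\mathbb P(\mathcal R_m)=o(r).\qquad ∎$$

## 5. Proof of the theorem

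### The window holds one item per length $a$

Fix $m\ge1$ and $t>0$, and number the gaps $0,1,\dots,N$. Cover $W$ by the $\lfloor N/m\rfloor$ successive $m$-blocks beginning at gaps $0,m,2m,\dots$, together with one last block containing fewer than $m$ items. These blocks share no items.

Call a block of this cover *exceptional* if it is the last block or has length at least $(m+1)a$. An $m$-block of that length is either loose or contains a big gap, and each gap lies in at most two blocks of the cover. So there are at most $X_m+2B+1$ exceptional blocks.

Outside $\mathcal R_0$, every gap is shorter than $2a$. An exceptional block then has length at most $(m+1)(2a+t)$ plus the total size of its items that are longer than $t$. Summing over the cover,
$$\rho apr\,\mathbf 1_{\mathcal R_0^c}\ \le\ \frac Nm\,(m+1)a+(m+1)(2a+t)(X_m+2B+1)+\sum_{j:\,\alpha_j>t}\alpha_jZ_j .$$
Take expectations, divide by $r$, and use Lemmas 1 and 2:
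$$\rho ap\ \le\ \frac{m+1}{m}\,a\,\liminf_r\frac{\mathbb EN}{r}+\sum_{j:\,\alpha_j>t}\alpha_jp_j .$$
Since $M<\infty$, letting $m,t\to\infty$ yields
$$\liminf_r \mathbb EN/r\ge\rho p. \tag{6}$$

### Almost all of these items have type $i$

Let $N'$ count the non-stray items in $W$ that are longer than $a$. If $i$ is the last type, then $N'=0$. Otherwise, since the non-stray items are disjoint and lie in $W$,
$$a(N-S)+(\alpha_{i+1}-a)N'\le\rho apr .$$
So $\mathbb EN'=o(r)$, by (3) and (6).

The other $N-S-N'$ non-stray items have type $i$ and lie in $[0,r\beta_i)$. Therefore
$$\liminf_r\mathbb EF_i(r\beta_i)/r\ge\rho p.$$
Let $\rho\uparrow1$. Since $F_i(r\beta_i)\le Z_i$ and $\mathbb EZ_i=pr$, this proves (2) and completes the induction.

### Conclusion

As $Z_i$ is Poisson, $Z_i/r\to p_i$ in $L^1$. With (2), this gives $F_i(r\beta_i)/r\to p_i$ in $L^1$.

By (2) and (4), the mean number of type-$i$ items not contained in $[r\beta_{i-1},r\beta_i)$ is $o(r)$. This interval has length $\alpha_i\,\mathbb EZ_i$, so the part of it not covered by type-$i$ items has mean length $o(r)$. These two facts give the stated limit of $F_i(rx)/r$ for every $x\geq 0$.

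They also show that, for every $i$, the expected vacant length in $[0,rM)$ is at most $r(M-\beta_i)+o(r)$. Take $i$ to be the last type, or let $i\to\infty$ if there is none. ∎
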